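# A short proof of the Dahmani–Mj characterization of quasiconvexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dahmani and Mj related quasiconvexity to graded relative hyperbolicity in hyperbolic groups, relatively hyperbolic groups, mapping class groups and $\mathrm{Out}(F_n)$. We give one elementary proof for all four cases. The direct implication comes from counting the cosets that meet a ball. The converse comes from the logarithmic thinness of geodesic polygons.

Their paper formulates the main condition in two ways and treats them as the same, but one is strictly stronger. We prove the direct implication for both and the converse for the stronger. For the weaker, we show that the theorem is false in the relatively hyperbolic case, and that the published proof of the converse rests on a false proposition.

## 1. Introduction

Quasiconvex subgroups of hyperbolic groups have finite height [GMRS], and this extends to other settings [HW, AMST, AM]. A hyperbolic group is hyperbolic relative to a subgroup exactly when that subgroup is quasiconvex and almost malnormal [Bo12].

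Dahmani and Mj [DM17, Theorems 1.4 and 6.4] extended the last statement to arbitrary height and to three further settings. Their corrigendum [DM19] repairs the direct implication by passing to saturations. The corrected theorem is our subject. I know of no earlier proof besides theirs.

### Setting

Let $X$ be the Cayley graph of $G$ for a generating set $T$, with word metric $d$, in one of four cases.

1. $G$ is hyperbolic and $T$ is finite.
2. $G$ is finitely generated and hyperbolic relative to a finite family $\mathcal P$, and $T$ is the union of a finite set and the members of $\mathcal P$.
3. $G$ is the mapping class group of a non-sporadic surface, and $X$ is equivariantly quasi-isometric to the curve complex.
4. $G=\mathrm{Out}(F_n)$ with $n\ge3$, and $X$ is equivariantly quasi-isometric to the free factor complex.

Distances, geodesics and boundedness refer to $d$ unless another metric is named. Points are always vertices. A subgroup *acts properly* if its bounded subsets are finite; this is implied by the uniform properness assumed in [DM17].

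In cases 3 and 4, *convex cocompact* means finitely generated and quasi-isometrically embedded in $X$. This agrees with the definitions in [DM17] by [KL, DT]. In case 4, [DM17] also assumes that nontrivial elements are atoroidal and fully irreducible, which we do not need.

Fix $H\le G$. For a nonempty finite set $\sigma\subset G/H$ of cosets, put
$$G_\sigma=\bigcap_{gH\in\sigma}gHg^{-1},\qquad I_r(\sigma)=\{x\in G: d(x,Y)\le r\text{ for all }Y\in\sigma\}.$$
Thus $G_\sigma$ is the pointwise stabilizer of $\sigma$, and it preserves $I_r(\sigma)$. Let $\mathcal H_i$ be the set of unbounded groups $G_\sigma$ with $|\sigma|=i$. The *saturation* $A^s$ of $A\in\mathcal H_i$ is the stabilizer of its limit set $\Lambda A\subset\partial X$.

Let the integer $\delta_0\geq1$ be a hyperbolicity constant of $X$. A *geometric $i$-fold intersection* is a set $I_\Delta(\sigma)$, with $|\sigma|=i$ and $\Delta\in\mathbb N$, that has diameter at least $10\Delta$ and does not lie in the $20\delta_0$-neighbourhood of $I_{\Delta-2\delta_0}(\sigma)$. The subgroup $H$ has *finite geometric height* if, for some $i$, these sets are uniformly bounded.

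Let $\mathcal K_i$ be $\mathcal H_i$ (the *plain* version) or $\{A^s:A\in\mathcal H_i\}$ (the *saturated* version). Choose conjugacy representatives in each $\mathcal K_i$, and call them the *representatives of level $i$*.

- $X_i$ is $X$ with a cone over each left coset of each representative of level $i$. A cone is a new vertex joined to every point of the coset.
- $\widehat X_i$ is $X_{i+1}$ with the cones of level $i$ added as well.
- For a representative $K$ of level $i$ and $k\in K$, the *angle* $\angle(k)$ is the length of a shortest path in $\widehat X_i$ from $1$ to $k$ that avoids the level-$i$ cone vertex over $K$.
- A *relative generating set* of $K$ is a generating set that is the union of a finite set and finitely many subgroups, each bounded or of the form $K\cap K'$ with $K'\in\mathcal K_{i+1}$.

Plain or saturated *graded geometric relative hyperbolicity* consists of three conditions.

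**(G1)** $H$ has finite geometric height, and each $\mathcal H_i$ has finitely many conjugacy classes.

**(G2)** Each $\widehat X_i$ is hyperbolic, and each representative $K$ of level $i$ has a relative generating set $S_K$ such that the word length $|k|_{S_K}$ is bounded in terms of $\angle(k)$.

**(G3)** The members of each $\mathcal H_i$ are coarsely connected in $X$.

> **Theorem.** Let $H\le G$, in any of the four cases.
>
> **(A)** If $H$ is quasiconvex (case 1), relatively quasiconvex (case 2) or convex cocompact (cases 3, 4), then saturated graded geometric relative hyperbolicity holds. Moreover, every member of every $\mathcal H_i$ has finite index in its saturation.
>
> **(B)** Suppose that either plain graded geometric relative hyperbolicity or the conclusion of (A) holds. In cases 3 and 4, suppose also that $H$ acts properly. Then $H$ is quasiconvex, relatively quasiconvex or convex cocompact, respectively.

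### Scope

Condition (G2) gives $K$ the word metric of a relative generating set, as in [DM17, Definition 1.3]. Read literally, [DM17, Definitions 2.2 and 4.3] ask instead for:

**(G2′)** Each $\widehat X_i$ is hyperbolic, and the distance from $1$ to $k$ in $X_{i+1}$ is bounded in terms of $\angle(k)$.

Since $S_K$ is bounded in $X_{i+1}$, (G2) implies (G2′). So (A) holds for both formulations.

The two formulations are identified in [DM17, Remark 4.4], but they differ, and **I do not prove (B) from (G2′) alone**. Section 5 shows that with (G2′) the theorem is false in case 2. It also disproves the proposition from which [DM17] derives all four converses. In cases 1, 3 and 4, (G2′) suffices when $\mathcal H_2=\emptyset$, because properness and (G3) then give (G2) with $S_K$ finite. For greater height I do not know whether it suffices in those three cases.

### What is new

The proof uses no asymptotic cones, horoballs, Cartan–Hadamard theorem, electro-ambient quasigeodesics, Teichmüller geometry or stability. It assumes no height or intersection theorem. The "uniform qi-intersection property" of [DM17] and its case-by-case induction are replaced by Lemma 6 and one cutting argument.

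The proof also gives two additions. Part (B) accepts the saturated structure, which restores the equivalence lost in [DM19]. In case 2 it yields relative quasiconvexity in Osin's sense, which is stronger than quasiconvexity in $X$.

## 2. Preliminaries

### Thin polygons

Let $\ell$ be the word metric of a finite generating set of $G$, multiplied by an integer so that $d\le\ell$. Put
$$\rho=\ell\ \text{ in cases 1, 2},\qquad \rho=d\ \text{ in cases 3, 4}.$$
There is an integer $\delta\ge1$ such that each side of a geodesic triangle in $X$ lies within $\rho$-distance $\delta$ of the other two. In cases 1, 3 and 4 this is hyperbolicity [MM, BF]. In case 2 it is [Os, Theorem 3.26], together with [Os, Proposition 3.15] to change the finite part of $T$. Repeated bisection gives:

**(P)** If $m$ geodesics form a path from $x$ to $y$, then any geodesic $[x,y]$ lies within $\rho$-distance $\delta(1+\log_2m)$ of their union. For $m=3$, distance $2\delta$ suffices.

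From now on, call $Y\subset G$ *$c$-quasiconvex* if all geodesics with endpoints in $Y$ lie within **$\rho$-distance** $c$ of $Y$. For subgroups in case 2, this is the definition of relative quasiconvexity [Os]. Joining $x$ and $y$ to nearest points of $Y$ and applying (P) gives:

**(Q)** Let $Y$ be $c$-quasiconvex and let $x,y$ be within $r$ of $Y$. Then $[x,y]$ lies within $r+c+2\delta$ of $Y$. Its points at distance more than $r+2\delta$ from both ends lie within $\rho$-distance $c+2\delta$ of $Y$.

Geodesics between $\rho$-close points have bounded $\rho$-diameter. This is clear if $\rho=d$. If $\rho=\ell$, there are finitely many such pairs of points up to translation, and (P) applies with $m=1$. Hence, by (P), quasiconvexity passes to sets at finite $\rho$-Hausdorff distance. In particular it passes to conjugates, finite-index subgroups and finite-index overgroups. So does acting properly.

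Bounded subgroups are quasiconvex. This needs comment only in case 2. There we use the standard fact that a subgroup with no loxodromic element is finite or conjugate into a member of $\mathcal P$, and subgroups of the latter have diameter at most $1$.

**Lemma 1.** *Let $K$ be a quasiconvex subgroup, acting properly in cases 3 and 4. Then $K$ has a generating set $S^0_K$, the union of a finite set and finitely many bounded subgroups, with $|k|_{S_K^0}\le2d(1,k)$ for all $k\in K$.*

*Proof.* Let $K$ be $c$-quasiconvex. Replace each point of $[1,k]$ by a $\rho$-nearest point of $K$. This writes $k$ as a product of $d(1,k)$ elements of $K\cap FT^{\pm1}F$, where $F$ is the $\rho$-ball of radius $c$ about $1$.

In cases 1, 3 and 4 this set is finite. In case 2, $F$ is finite, and for $f,f'\in F$ and $P\in\mathcal P$ the set $K\cap fPf'$ is empty or a single coset of the bounded group $K\cap fPf^{-1}$. ∎

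By Lemma 1 and the Morse lemma, a subgroup in cases 3 and 4 is convex cocompact exactly when it is quasiconvex and acts properly.

### Two standard facts

A group acting on a hyperbolic space with unbounded orbits has nonempty limit set [Gr, §8.2].

We also use the *guessing geodesics criterion* [Bo14, Proposition 3.1]. A connected graph is hyperbolic if there are a constant $h$ and connected subgraphs $\eta(x,y)\ni x,y$, for all vertices $x,y$, such that:

- $\eta(x,y)$ lies within $h$ of $\eta(x,z)\cup\eta(z,y)$ for all $x,y,z$;
- $\eta(x,y)$ has diameter at most $h$ when $x,y$ are equal or adjacent.

### Weak acylindricity

**Lemma 2.** *In cases 3 and 4, for every $\varepsilon$ there is $L_0$ such that, if $d(1,h)\ge L_0$, only finitely many $g\in G$ move both $1$ and $h$ by at most $\varepsilon$.*

*Proof.* In case 3 this is a weak form of Bowditch's acylindricity theorem [Bo08].

In case 4, let $d_L$ be the Lipschitz metric on Outer space and $\pi$ the projection to the free factor complex. We quote two facts.

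- Any two points are joined by a directed geodesic consisting of a path in a simplex, whose $\pi$-image is uniformly bounded, followed by a greedy folding path [BF, §2].
- There is $B$ such that, if $\gamma$ is a greedy folding path and $d_L(p,q)\le d_L(p,\gamma)$, then the nearest-point projections of $\pi(p)$ and $\pi(q)$ to $\pi(\gamma)$ are at most $B$ apart. This combines [BF, Proposition 7.2] and [DT, Lemma 4.2]; see [DH, Lemmas 4.8 and 4.9].

Fix a rose $o$, and let $\gamma$ be the folding part of such a geodesic from $o$ to $ho$. Suppose $g$ moves $1$ and $h$ by at most $\varepsilon$. Then $\pi(go)$ and $\pi(gho)$ are close to the two ends of $\pi(\gamma)$, with a bound depending only on $\varepsilon$. For large $L_0$, their projections are therefore more than $B$ apart.

Hence $d_L(go,\gamma)<d_L(go,gho)=d_L(o,ho)$, and so $d_L(go,ho)\le2d_L(o,ho)$. Only finitely many $g$ satisfy this, because a rose has finitely many homotopy classes of self-maps with a given Lipschitz bound. ∎

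## 3. Proof of (B)

The first lemma uses the retraction of [DGO, Lemma 4.29], which also appears in [DM17].

**Lemma 3.** *Under (G2), each representative $K$ has a constant $\lambda$ with $|k|_{S_K}\le\lambda\, d(1,k)$ for all $k\in K$.*

*Proof.* Work in $\widehat X_i$, where $i$ is the level of $K$. Let its triangles be $\delta'$-slim, with $\delta'$ an integer, and let $v$ be the level-$i$ cone vertex over $K$. For each $x\in G$ choose a geodesic $[x,v]$, and let $\phi(x)\in K$ be its last point before $v$. Then $\phi$ is the identity on $K$.

Let $x,y$ be adjacent in $X$. If $[x,v]$ has length at least $\delta'+2$, let $p$ be its point at distance $\delta'+2$ from $v$. A path of length at most $\delta'+1$ joins $p$ to some $q\in[y,v]$, and it is too short to meet $v$. If $[x,v]$ is shorter, take $p=x$, $q=y$ and the edge between them.

In both cases the path $\phi(x)\to p\to q\to\phi(y)$ avoids $v$ and has length at most $4\delta'+4$. By (G2), $|\phi(x)^{-1}\phi(y)|_{S_K}$ is at most a constant $\lambda$. Now apply $\phi$ to a geodesic of $X$ from $1$ to $k$. ∎

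The next lemma replaces all de-electrification arguments. Its proof adapts that of the Morse lemma in [BH, III.H.1.7].

**Lemma 4.** *Let $K\le G$ be generated by $S$, the union of a finite set and finitely many quasiconvex subgroups. If $|k|_S\le\lambda\, d(1,k)$ for all $k\in K$, then $K$ is quasiconvex.*

*Proof.* There is $c$ such that all geodesics $[k,ks]$, with $k\in K$ and $s\in S^{\pm1}$, lie within $\rho$-distance $c$ of $K$.

Let $\gamma$ be a geodesic with endpoints in $K$, and choose $z\in\gamma$ maximizing $D=\rho(z,K)$. Let $u,v\in\gamma$ be the points at distance $2D$ before and after $z$, or the endpoints of $\gamma$ if those come sooner. Let $u',v'$ be $\rho$-nearest points of $K$ to $u,v$.

Then $d(u',v')\le6D$, so $u'$ is joined to $v'$ by at most $6\lambda D$ geodesics of the form $[k,ks]$. These stay at $\rho$-distance at least $D-c$ from $z$.

The geodesic $[u,u']$ stays at $\rho$-distance at least $D$ from $z$. Indeed, either $u=u'\in K$, or $d(z,u)=2D$ and $d(u,u')\le D$. The same holds for $[v',v]$. Applying (P) to $[u,v]$ gives
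$$D-c\le\delta\bigl(1+\log_2(6\lambda D+2)\bigr).$$
This bounds $D$ independently of $\gamma$. ∎

*Proof of (B).* Suppose $G_\sigma$ is unbounded, and take the least $\Delta$ with $I_\Delta(\sigma)\ne\emptyset$. This set is $G_\sigma$-invariant, hence unbounded, while $I_{\Delta-2\delta_0}(\sigma)$ is empty. So it is an unbounded geometric intersection. Finite geometric height therefore gives $\mathcal H_i=\emptyset$ for some $i$, and hence for all larger $i$.

We show by descending induction on $i$ that all members of $\mathcal H_i$ are quasiconvex. Let $K$ be a representative of level $i$, and let $K'\in\mathcal K_{i+1}$. Under either hypothesis of (B), they contain with finite index groups $G_\sigma$ and $G_\tau$, where $|\sigma|=i$ and $|\tau|=i+1$. So $K\cap K'$ contains $G_{\sigma\cup\tau}$ with finite index. This last group is bounded or belongs to some $\mathcal H_j$ with $j>i$. Hence $K\cap K'$ is quasiconvex.

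Thus all the subgroups making up $S_K$ are quasiconvex, and Lemmas 3 and 4 show that $K$ is quasiconvex. Every member of $\mathcal H_i$ is conjugate to a finite-index subgroup of such a $K$, which completes the induction.

Finally, $H$ is bounded or belongs to $\mathcal H_1$, so it is quasiconvex. In cases 3 and 4 it also acts properly, so it is convex cocompact. ∎

## 4. Proof of (A)

Let $H$ be $c$-quasiconvex, acting properly in cases 3 and 4. Put $r_0=c+2\delta$.

We first show that cosets which travel together in $X$ must meet a common ball of the locally finite metric $\ell$. The counting that follows goes back to [Sh, GMRS, HW]. For the use of acylindricity, compare [AM, §3].

**Lemma 5.** *There are integers $L,R\geq1$ with the following property. If $d(x,y)=L$, there is $z\in G$ with $d(x,z)\le R$ such that $\ell(z,Y)\le R$ for every $Y\in G/H$ passing within $r_0$ of both $x$ and $y$.*

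*Proof.* In cases 1 and 2, take $L=R=2(r_0+2\delta+1)$ and let $z$ be the midpoint of $[x,y]$. Then (Q) applies, with $\rho=\ell$.

In cases 3 and 4, take $L=L_0+2r_0$, where $L_0$ comes from Lemma 2 with $\varepsilon=4r_0$. If no coset passes within $r_0$ of both points, take $z=x$. Otherwise translate so that $x$ and $y$ are within $r_0$ of $1$ and of some $h\in H$, respectively, and take $z=1$.

Each coset $Y$ in question contains points $b$ and $bh'$, with $h'\in H$, within $r_0$ of $x$ and $y$. Thus
$$d(1,b)\le2r_0,\qquad d(h,bh')\le2r_0.$$
The lengths of $h$ and $h'$ lie between $L_0$ and $L+2r_0$. By properness there are finitely many possible pairs $(h,h')$. If $b_1,b_2$ satisfy the displayed inequalities for the same pair, then $b_1^{-1}b_2$ moves $1$ and $h'$ by at most $4r_0$. By Lemma 2, $b$ therefore lies in a finite set independent of $x$ and $y$. Choose $R\ge r_0$ bounding $\ell(1,b)$ on this set. ∎

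Define the *core* of $\sigma$, and a finite set of cosets, by
$$Z(\sigma)=\{z\in G:\ell(z,Y)\le R\text{ for all }Y\in\sigma\},\qquad \Omega=\{Y\in G/H:\ell(1,Y)\le R\}.$$
Put $E=2L+R+4\delta+2$.

**Lemma 6.**

**(a)** *$z\in Z(\sigma)$ if and only if $\sigma\subset z\Omega$. So the sets $\sigma$ with nonempty core form finitely many $G$-orbits and satisfy $|\sigma|\le|\Omega|$.*

**(b)** *$Z(\sigma)$ is a union of finitely many cosets $G_\sigma z$, so it lies within bounded $\ell$-distance of $G_\sigma$. This holds for any value of $R$.*

**(c)** *If $r\in\mathbb N$, $x,y\in I_r(\sigma)$ and $d(x,y)>2r+E$, then $Z(\sigma)\neq\emptyset$ and $[x,y]$ lies within $r+E$ of $Z(\sigma)$.*

*Proof.* Part (a) is the definition.

For (b), each $z\in Z(\sigma)$ defines a map $\sigma\to\Omega$, $Y\mapsto z^{-1}Y$. There are finitely many such maps, and $z,z'$ define the same one exactly when $z'z^{-1}\in G_\sigma$.

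For (c), remove length $r+2\delta+1$ from each end of $[x,y]$. The remaining segment has length at least $2L$, and it lies in $I_{r_0}(\sigma)$ by (Q). Each of its points is at distance $L$ from another, so lies within $R$ of $Z(\sigma)$ by Lemma 5. ∎

### Step 1. Condition (G1)

If $Z(\sigma)=\emptyset$, then $\operatorname{diam}I_\Delta(\sigma)\le2\Delta+E$ by (c). If this set is a geometric intersection, then $10\Delta\le2\Delta+E$, so its diameter is at most $2E$. By (a), this applies whenever $|\sigma|>|\Omega|$. So the geometric height is finite.

The group $G_\sigma$ lies in any $I_r(\sigma)$ that contains $1$. If it is unbounded, (c) gives $Z(\sigma)\ne\emptyset$. By (a), each $\mathcal H_i$ has finitely many conjugacy classes.

*Remark.* One may also count orbits of the sets $I_\Delta(\sigma)$. Suppose $z\in Z(\sigma)$, $x\in I_\Delta(\sigma)$ and $\Delta\ge R+c+4\delta_0$. Move $x$ a distance $10\delta_0$ towards $z$, stopping at $z$ if it is reached. By thin quadrilaterals the new point lies in $I_{\Delta-2\delta_0}(\sigma)$, so $I_\Delta(\sigma)$ is not a geometric intersection. Thus $\Delta$ is bounded over all geometric intersections. By (a), those of diameter more than $2E$ form finitely many orbits. In case 1 all of them do, by local finiteness.

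### Step 2. Each $G_\sigma$ is quasiconvex, and (G3) holds

In cases 3 and 4, quasiconvexity follows from (b) and (c), since $G_\sigma$ lies in some $I_r(\sigma)$. Also $G_\sigma$ acts properly, being conjugate into $H$.

In cases 1 and 2, $G_\sigma$ lies in an $\ell$-neighbourhood of each $Y\in\sigma$, and these neighbourhoods are quasiconvex. So geodesics with endpoints in $G_\sigma$ lie in the core defined with some larger $R$, and (b) applies.

Lemma 1 now gives $G_\sigma$ a bounded generating set, which proves (G3).

### Step 3. Saturations have finite index

Let $A=G_\sigma$ be unbounded. Pick $\xi\in\Lambda A$, and put
$$\sigma^*=\{Y\in G/H:\Lambda A\subset\Lambda Y\}\supset\sigma.$$
Let $\tau\subset\sigma^*$ be finite and nonempty. For each $Y\in\tau$, take geodesics from $1$ to points of $Y$ converging to $\xi$. By (Q) they stay within a fixed distance of $Y$. For different $Y$, they are $\delta$-close along arbitrarily long initial segments. Hence some $I_r(\tau)$ is unbounded, and $|\tau|\le|\Omega|$ by (c) and (a).

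So $\sigma^*$ is finite. The group $A^s$ permutes it, with kernel contained in $G_\sigma=A$. Therefore $[A^s:A]<\infty$.

It follows that $A^s$ is quasiconvex, acts properly in cases 3 and 4, and has limit set $\Lambda A$. Any element normalizing $A^s$ preserves this limit set, so $A^s$ is its own normalizer.

### Step 4. $\widehat X_i$ is hyperbolic

Add to $T$ the finitely many representatives of levels $i$ and $i+1$. The resulting Cayley graph $X'$ is quasi-isometric to $\widehat X_i$.

As in [KR], apply the guessing geodesics criterion to $X'$, taking for $\eta(x,y)$ a geodesic of $X$. Triangles of these paths are thin in $X$, hence in $X'$. If $x,y$ span a new edge, then $\eta(x,y)$ is uniformly close to a coset of a representative, and that coset has diameter $1$ in $X'$. Both conditions of the criterion hold.

### Step 5. The angle bound

Let $K=G_\sigma^s$ be a representative of level $i$, with $|\sigma|=i$.

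**The generating set.** Consider the sets $\tau=\sigma\cup\{W\}$ with $W\notin\sigma$ and $Z(\tau)\ne\emptyset$. They form finitely many $G_\sigma$-orbits. Indeed, $Z(\tau)\subset Z(\sigma)$, which has finitely many $G_\sigma$-orbits by (b), and each point lies in finitely many cores by (a).

Let $\tau_1,\dots,\tau_p$ represent these orbits. Form $S_K$ from the set $S_K^0$ of Lemma 1 by adding, for each $q$, the group $G_{\tau_q}$ if it is bounded, and $K\cap G_{\tau_q}^s$ otherwise. This is a relative generating set containing every $G_{\tau_q}$. By (b):

$(*)$ Each such $Z(\tau)$ lies within a uniform distance of a coset $aG_{\tau_q}\subset K$, with $a\in G_\sigma$.

**The other cones.** We claim there is $r_1$ such that the base of every cone of $\widehat X_i$, other than the level-$i$ cone over $K$, lies within $r_1$ of some coset $W\in G/H$ with $W\notin\sigma$.

Write each representative $K'$ of level $i$ or $i+1$ as $G_{\sigma'}^s$, with $|\sigma'|$ equal to its level. By Step 3, there is a single $r_1$ with $gK'\subset I_{r_1}(g\sigma')$ for all $g$ and all these $K'$. The claim follows unless $g\sigma'\subset\sigma$.

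In that case $K'$ has level $i$ and $g\sigma'=\sigma$, so $gK'g^{-1}=K$. Then $K'=K$ because both are representatives, and $g\in K$ because $K$ is its own normalizer. This is the excluded cone.

**Cutting a geodesic.** Let $k\in K\setminus\{1\}$ have $\angle(k)\le m$, and let $\gamma=[1,k]$ in $X$. Below, "bounded" means bounded in terms of $m$.

By the claim and (Q), the points $1$ and $k$ are joined by at most $m$ geodesics of $X$, each a single edge or within $r_1+r_0$ of a coset $W\notin\sigma$. By (P), there is a bounded integer $r$ such that $\gamma$ is covered by at most $m$ sets, each an $r$-ball or the $r$-neighbourhood of such a $W$. Since $K$ lies within a fixed distance of each $Y\in\sigma$, (Q) lets us also assume $\gamma\subset I_r(\sigma)$.

Start at $1$, choose a covering set containing it, and follow $\gamma$ to its last point in that set. Cross one edge and repeat. No set is used twice. This cuts $\gamma$ into at most $m$ segments separated by single edges, each with both ends in one covering set.

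Call a segment *long* if its length exceeds $2r+E$. The ends of a long segment cannot lie in one $r$-ball, so they lie in $I_r(\sigma\cup\{W\})$ for some $W\notin\sigma$. By (c) and $(*)$, the ends of the $j$-th long segment are at bounded distance from points $k_j,k_j'\in K$ with $k_j^{-1}k_j'\in S_K$.

Outside the long segments, $\gamma$ has bounded total length. So in the sequence
$$1,\ k_1,\ k_1',\ \dots,\ k_t,\ k_t',\ k\qquad(t\le m),$$
consecutive terms differ by an element of $S_K$ or by an element of $K$ of bounded $d$-length. The latter have bounded $S_K$-length by Lemma 1. Hence $|k|_{S_K}$ is bounded. This proves (G2) and completes the proof of (A). ∎

## 5. Why (G2) is used in the converse

These examples are not needed for the proof.

### Example 1. With (G2′), the theorem is false in case 2

Let $G=F(a,b)$, $\mathcal P=\{\langle a\rangle\}$ and $T=\{b\}\cup\langle a\rangle$. The length $d(1,g)$ counts the $b$-letters and $a$-syllables in the reduced word for $g$.

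Let $\Gamma$ be the graph with vertex set $\mathbb Z$, an $a$-edge from each $j$ to $j+1$, and a $b$-edge from $4^n$ to $2\cdot4^n$ for each $n\ge0$. It immerses in the rose, and
$$H=\pi_1(\Gamma,0)=\langle a^{4^n}ba^{-2\cdot4^n}:n\ge0\rangle.$$
This group is free of infinite rank and meets every conjugate of $\langle a\rangle$ trivially. By Lemma 1 it is not relatively quasiconvex.

The universal cover $Q$ of $\Gamma$ is a subtree of the Cayley tree of $F(a,b)$. It contains the vertices of all geodesics of $X$ between points of $H$, and it lies within $d$-distance $1$ of $H$. So $H$ is coarsely connected, and quasiconvex for the metric $d$.

A nonzero difference of two powers of $2$ determines those powers. Hence a reduced word with at least two $b$-letters labels at most one path in $\Gamma$. So $Q\cap gQ$ has diameter at most $3$ for $g\notin H$.

If $x,y$ are within $\Delta$ of both $H$ and $gH$, the tree path between them lies in $Q\cap gQ$, apart from end segments of $d$-length at most $\Delta$. Therefore
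$$\operatorname{diam}I_\Delta(\sigma)\le2\Delta+3\qquad(|\sigma|\ge2).$$
Also $I_0(\sigma)=\emptyset$ for these $\sigma$. Thus $\mathcal H_2=\emptyset$, and there are no geometric $i$-fold intersections for $i\ge2$.

Step 4 applies to $H$. The cutting argument of Step 5, with $E=3$, produces no long segment, so it bounds $d(1,k)$ in terms of $\angle(k)$. Thus $H$ satisfies the plain conditions (G1), (G2′) and (G3), and the converse fails.

One might instead take "relatively quasiconvex" to mean only quasiconvex for $d$, as printed in [DM17, Definition 3.14]. Then the direct implication fails. The normal closure of $b$ is $1$-dense in $X$, so it is quasiconvex for $d$. But it is unbounded, normal and of infinite index, so its height is infinite.

### Example 2. Proposition 2.12 of [DM17] is false

All four converses in [DM17] are deduced from this proposition. It concerns a coarsely connected subset $N$ of a hyperbolic space that becomes quasiconvex after a uniformly quasiconvex family $\mathcal Y$ is coned off. It asserts that $N$ was already quasiconvex if, for some $\epsilon\in(0,1)$ and all large $\Delta$, every pair of "meeting points" is joined by a uniform quasigeodesic near $N$. Meeting points are, in particular, at least $\Delta$ apart and within $\epsilon\Delta$ of both $N$ and some $Y\in\mathcal Y$.

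Let $G=N\rtimes\langle t\rangle$ be the fundamental group of a closed fibered hyperbolic $3$-manifold, generated by $t$ and a finite generating set of $N$. Let $\mathcal Y$ consist of the cosets of $\langle t\rangle$. The quotient map $\chi:G\to\mathbb Z$ is $1$-Lipschitz and is isometric on each of these cosets, so they are geodesic lines. Each meets $N$, so $N$ is coarsely dense, hence quasiconvex, in the coned-off graph.

A point within $\epsilon\Delta$ of both $N$ and $Y$ is within $\epsilon\Delta$ of a point of $Y$ where $|\chi|\le2\epsilon\Delta$. Two such points are at most $6\epsilon\Delta$ apart. For $\epsilon<1/6$ there are therefore no meeting points, and all the hypotheses hold. But $N$ is infinite, normal and of infinite index, so it is not quasiconvex.

## References

[AM] C. Abbott, J. Manning, *Acylindrically hyperbolic groups and their quasi-isometrically embedded subgroups*, arXiv:2105.02333.

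[AMST] Y. Antolín, M. Mj, A. Sisto, S. Taylor, *Intersection properties of stable subgroups and bounded cohomology*, arXiv:1612.07227.

[BF] M. Bestvina, M. Feighn, *Hyperbolicity of the complex of free factors*, Adv. Math. 256 (2014).

[BH] M. Bridson, A. Haefliger, *Metric spaces of non-positive curvature*, Springer, 1999.

[Bo08] B. Bowditch, *Tight geodesics in the curve complex*, Invent. Math. 171 (2008).

[Bo12] B. Bowditch, *Relatively hyperbolic groups*, Internat. J. Algebra Comput. 22 (2012).

[Bo14] B. Bowditch, *Uniform hyperbolicity of the curve graphs*, Pacific J. Math. 269 (2014).

[DGO] F. Dahmani, V. Guirardel, D. Osin, *Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces*, Mem. Amer. Math. Soc. 245 (2017).

[DH] F. Dahmani, C. Horbez, *Spectral theorems for random walks on mapping class groups and* $\mathrm{Out}(F_N)$, arXiv:1506.06790.

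[DM17] F. Dahmani, M. Mj, *Height, graded relative hyperbolicity and quasiconvexity*, J. Éc. polytech. Math. 4 (2017); arXiv:1602.00834.

[DM19] F. Dahmani, M. Mj, *Corrigendum to "Height graded relative hyperbolicity and quasiconvexity"*, J. Éc. polytech. Math. 6 (2019), 425–432.

[DT] S. Dowdall, S. Taylor, *Hyperbolic extensions of free groups*, Geom. Topol. 22 (2018).

[GMRS] R. Gitik, M. Mitra, E. Rips, M. Sageev, *Widths of subgroups*, Trans. Amer. Math. Soc. 350 (1998).

[Gr] M. Gromov, *Hyperbolic groups*, in Essays in group theory, Springer, 1987.

[HW] G. C. Hruska, D. Wise, *Packing subgroups in relatively hyperbolic groups*, Geom. Topol. 13 (2009).

[KL] A. Kent, C. Leininger, *Shadows of mapping class groups: capturing convex cocompactness*, Geom. Funct. Anal. 18 (2008).

[KR] I. Kapovich, K. Rafi, *On hyperbolicity of free splitting and free factor complexes*, Groups Geom. Dyn. 8 (2014).

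[MM] H. Masur, Y. Minsky, *Geometry of the complex of curves I: hyperbolicity*, Invent. Math. 138 (1999).

[Os] D. Osin, *Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems*, Mem. Amer. Math. Soc. 179 (2006).

[Sh] H. Short, *Quasiconvexity and a theorem of Howson's*, in Group theory from a geometrical viewpoint, World Scientific, 1991.
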